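\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,etoolbox,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\AtEndEnvironment{rem}{\hfill$\triangle$}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
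\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Fourier--Laplace duality for quantum connections]{Fourier--Laplace duality for quantum isomonodromy connections with poles of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Fourier--Laplace transform for representations of affine $\gl_n$, at every level, and prove that it preserves genus-zero conformal blocks together with their flat connections. This extends the duality between the KZ and Casimir connections to poles of arbitrary order and formal type. The transform is fully faithful on modules with invertible leading coefficients. As a consequence, at noncritical level every quantum isomonodromy connection for $\gl_n$ on the sphere is isomorphic to one having only a simple pole and a double pole.
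\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Take two finite-dimensional complex vector spaces $V$ and $W$, endomorphisms $S \in \End(V)$ and $T \in \End(W)$, and linear maps $Q \colon W \to V$ and $P \colon V \to W$. The Fourier--Laplace transform exchanges the meromorphic connections
\begin{equation}\label{eq:harnad}\tag{$*$}
 d - \bigl(S + Q(x-T)^{-1}P\bigr)dx \qquad\text{and}\qquad d + \bigl(T + P(p-S)^{-1}Q\bigr)dp .
\end{equation}
When $S$ and $T$ are semisimple, Harnad~\cite{Ha} showed that the two have the same isomonodromy equations. The quantum counterpart is the duality of Toledano Laredo~\cite{TL} and Tarasov--Varchenko~\cite{TV}. It identifies the Knizhnik--Zamolodchikov connection (KZ) for $\gl(V)$ with the Casimir or dynamical connection~\cite{MTL,FMTV} for $\gl(W)$, and it gave the first computation of the monodromy of the Casimir connection.

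\vspace{5pt}

Semisimplicity is a severe restriction, since it forces the finite poles to be simple. Jordan blocks of $T$ produce poles of higher order, and any connection on a trivial bundle over the sphere takes the first form in~\eqref{eq:harnad} once infinity is chosen away from its poles. The dual connection is then typically ramified at infinity. The classical duality was extended in this direction by Woodhouse~\cite{Wo} and Yamakawa~\cite{Ya}.

Less is known on the quantum side. Rembado~\cite{R1} quantised Boalch's simply-laced isomonodromy systems~\cite{Bo}, and raised the problem of quantising their Fourier--Laplace symmetries. He solved it in~\cite{R2}; there all the finite poles are simple. Nagoya--Yamada~\cite{NY} treated the Lax equations of the quantum Painlev\'e equations. Vicedo--Young~\cite{VY}, extending~\cite{MTV}, allowed Jordan blocks in a duality for commuting Gaudin Hamiltonians, which does not involve a connection on the space of times.

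Meanwhile, quantum connections with poles of higher order have been obtained from families of modules for affine Lie algebras~\cite{Re,Fe,FR,CFRW,IM} and by confluence~\cite{NS,GMR}. Their irregular times are not eigenvalues of $T$. They are parameters of the modules, and they are differentiated by operators of the affine algebra which have no evident meaning on the dual side. Hence the question:
\begin{center}
\textbf{does the Fourier--Laplace transform preserve quantum isomonodromy connections when the poles have arbitrary order?}
\end{center}
We prove that it does, because it is induced by a functor between representations of the two affine Lie algebras.

\begin{thm*}
Fix a shifted level $\kappa \in \C$, common to $\gl(V)$ and $\gl(W)$, and a module over the Weyl algebra of $V \otimes W$.
\begin{enumerate}
\item There is a functor $\cF$ from affine $\gl(W)$-modules of Poincar\'e rank one at $p = \infty$ to smooth affine $\gl(V)$-modules placed at the spectrum of their leading term $T$. It quantises the principal part $Q(x-T)^{-1}P$, and it takes flat families to flat families.
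\item If $M$ and $M'$ have Poincar\'e rank one at $x = \infty$ and $p = \infty$, there is a natural isomorphism of coinvariants
\[
 \langle M, \cF(M') \rangle_{\gl(V)} \simeq \langle M', \cF(M) \rangle_{\gl(W)} .
\]
For flat families it is an isomorphism of flat connections.
\item Consider a family of modules induced from truncated currents at finite poles of order at least two, with invertible leading coefficients. It is the transform of an explicit family, and $\cF$ is a bijection between the flat connections on the two.
\item If $\kappa \neq 0$, every quantum isomonodromy connection for $\gl_n$ with poles in $\C$ is isomorphic to one for some $\gl_l$ with a simple pole at $0$ and a double pole at $\infty$.
\end{enumerate}
\end{thm*}

The precise statements are Theorems~\ref{thm:duality}, \ref{thm:ff} and~\ref{thm:all} and Corollary~\ref{cor:connections}. No assumption of genericity, nonresonance or absence of ramification is made, and $\kappa$ is a number rather than a formal parameter. The last item says that, just as KZ is a Casimir connection, every irregular KZ connection is a Casimir-type connection whose leading term is allowed to have Jordan blocks. This fills in the last entry of the table below.

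\begin{center}
\vspace{5pt}
\begin{tabular}{l|cc}
\hline
Finite poles & simple & of any order \\
\hline
Isomonodromy equations & \cite{Ha} & \cite{Wo,Ya} \\
Gaudin Hamiltonians & \cite{MTV} & \cite{VY} \\
Quantum connections & \cite{TL,TV,R2} & this article \\
\hline
\end{tabular}
\vspace{5pt}
\end{center}

The construction starts from the known action of the rational Cherednik algebra on coinvariants with vector representations inserted~\cite{AST,Su,VV}. We tensor two such modules over the Cherednik algebra, exchanging coordinates and Dunkl operators. The result is symmetric in $V$ and $W$, and it is defined by differential operators, so it makes sense for any module over the Weyl algebra. The same exchange underlies Guay's symmetry of the deformed double current algebra~\cite{Gu}. The converse uses Drinfeld--Sokolov gauge fixing~\cite{DS} and a filtration argument in the style of Kostant~\cite{Ko}.

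\subsection*{Layout of the article}
In \S\,\ref{sec:systems} we define quantum isomonodromy systems, and in \S\,\ref{sec:dunkl} we recall the Dunkl operators.
In \S\,\ref{sec:gluing} we glue two affine modules and compute the result.
In \S\,\ref{sec:duality} we define the transform and prove the duality.
In \S\,\ref{sec:inverse} we state the converse and deduce that every system has a dual; the converse is proved in \S\,\ref{sec:proof}.
In \S\,\ref{sec:KZ} we recover the case of KZ and Casimir.

\vspace{5pt}

Throughout, $R$ is a commutative $\C$-algebra. Modules and tensor products are taken over $R$, and complex vector spaces are extended to $R$ without notice. Repeated Greek indices are summed. Remarks end with a $\triangle$.

\section{Quantum isomonodromy systems}\label{sec:systems}

Let $n = \dim V$ and $\g = \gl(V)$, with matrix units $E_{\alpha\beta}$, and put
\[
 (X,Y)_\kappa = (\kappa - n)\Tr(XY) + \Tr(X)\Tr(Y) .
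\]
The critical level is $\kappa = 0$. Everything below also applies to $\h = \gl(W)$, with the same $\kappa$, with $\dim W$ in place of $n$, and with a variable $p$ in place of $x$.

\subsection{Modules}
The affine algebra $\widehat\g_\infty = \g \otimes R[x,x^{-1}] \oplus R$ has bracket
\[
 [Xa,Yb] = [X,Y]ab + (X,Y)_\kappa \Res_\infty(b\,da) .
\]
The central element $1$ always acts as the identity. A module is \emph{smooth} if each vector is killed by $\g x^{-k}$ for all large $k$. The action then extends to Laurent series in $x^{-1}$.

Let $f \in R[x]$ be monic and $\cO = R[x,f^{-1}]$. We have $\cO = R[x] \oplus \cO_-$, where $\cO_-$ consists of the functions vanishing at infinity, and we write $\pi \colon \cO \to \cO_-$ for the projection. Put $\Res_f = -\Res_\infty$. Let $\widehat\g_f$ and $\widehat\g_f^{\,\infty}$ be the central extensions of $\g \otimes \cO$ defined by $\Res_f$ and by $\Res_\infty$. A smooth $\widehat\g_\infty$-module is thus a $\widehat\g_f^{\,\infty}$-module.

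A $\widehat\g_f$-module is \emph{smooth} if each vector is killed by $\g \otimes f^kR[x]$ for some $k$. If $f = \prod_i (x-t_i)^{r_i}$ with $t_i - t_j$ invertible for $i \ne j$, this is the same as a smooth module for the sum of the affine algebras at the points $t_i$. If $N$ is a $\g[x]$-module killed by some $\g \otimes f^kR[x]$, the induced $\widehat\g_f$-module $\Ind_f N$ is smooth.

The \emph{coinvariants} of a $\widehat\g_f^{\,\infty}$-module $M$ and a $\widehat\g_f$-module $L$ are
\[
 \langle M,L\rangle = (M \otimes L)/(\g \otimes \cO)(M \otimes L) .
\]

\begin{defn}
Let $N'$ be a module for $\h[p^{-1}]$ killed by $p^{-2}\h[p^{-1}]$. The induced $\widehat\h_\infty$-module $\Ind_\infty N'$ is said to have \emph{Poincar\'e rank one}. Its \emph{leading term} is
\[
 T = -E_{\beta\alpha} \otimes E_{\alpha\beta}p^{-1} \in \End(W \otimes N') .
\]
We let $\cC_f(W)$ be the full subcategory of smooth $\widehat\h_\infty$-modules isomorphic to some $\Ind_\infty N'$ with $f(T)$ nilpotent.
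\end{defn}

The entries of $T$ commute with each other, and $T$ commutes with the diagonal action of $\h$. Morphisms in $\cC_f(W)$ need not preserve the subspaces $N'$.

\subsection{Flat families}
Suppose that $R$ is the ring of functions on a smooth affine variety $\mathbf B$, the space of times. A vector field $\nu$ on $\mathbf B$ acts on $\cO$ by differentiating at fixed $x$. A \emph{connection} on a module over one of the algebras above is a connection $\nabla$ on the underlying $R$-module such that
\[
 [\nabla_\nu, Xa] = X\,\nu(a)
\]
for all $X$ and $a$. A module with a flat connection is a \emph{flat family}. If $M$ and $L$ are flat families, the tensor product connection descends to $\langle M,L\rangle$, as in~\cite{TUY}.

\begin{defn}\label{def:system}
A \emph{quantum isomonodromy system} for $\g$ is a pair of flat families $(M,L)$, where $M \in \cC_g(V)$ and $L = \Ind_f N$ for some monic polynomials $f$ and $g$. Its \emph{quantum isomonodromy connection} is the flat connection on $\langle M,L\rangle$.
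\end{defn}

\begin{rem}
If infinity is not a pole, one takes for $M$ the vacuum module. A pole of higher order at infinity can be moved to a finite point, locally on $\mathbf B$. So the definition covers all polar divisors on the sphere.

Let $\kappa \neq 0$, and place fixed modules for truncated current algebras at moving points $t_i$. The Sugawara operators define a flat connection $\partial_{t_i} + L_{-1}^{(i)}$ on $\Ind_f N$. This gives KZ and its irregular versions~\cite{Re,FR,CFRW}. Flat families along the irregular times were constructed by Fedorov~\cite{Fe} for generic irregular types; see also~\cite{IM}. In these examples $\nabla$ does not preserve $N$, so it cannot be seen at the level of the truncated current algebra.
\end{rem}

\section{Dunkl operators}\label{sec:dunkl}

The rational Cherednik algebra $H_d$ is generated by the symmetric group $\mathfrak S_d$ and two commuting families $x_1,\dots,x_d$ and $y_1,\dots,y_d$, permuted by $\mathfrak S_d$, with
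\[
 [y_i,x_j] = -(ij) \quad (i \neq j), \qquad [y_i,x_i] = \kappa + \sum_{j \neq i}(ij) .
\]
Multiplication $\C[x_1,\dots,x_d] \otimes \C\mathfrak S_d \otimes \C[y_1,\dots,y_d] \to H_d$ is bijective~\cite[Thm.~1.3]{EG}. There is an anti-involution which exchanges $x_i$ with $y_i$ and inverts permutations.

Let $M$ be a smooth $\widehat\g_\infty$-module. Write $x'$ for the loop variable whenever $x$ is otherwise in use, and define an operator on $V[x] \otimes M$ by
\begin{equation}\label{eq:Omega}
 \Omega(x) = E_{\beta\alpha} \otimes E_{\alpha\beta}\frac{1}{x'-x} = \sum_{k \geq 0} x^k E_{\beta\alpha} \otimes E_{\alpha\beta}\,x'^{\,-k-1} .
\end{equation}
On $V[x]^{\otimes d} \otimes M$ let $\Pi_{ij}$ exchange two copies of $V$, and let $\sigma_{ij}$ exchange the variables $x_i$ and $x_j$. Put
\begin{equation}\label{eq:dunkl}
 y_i = \kappa\,\partial_{x_i} + \sum_{j \neq i}\frac{1}{x_i-x_j}\Pi_{ij}(1-\sigma_{ij}) - \Omega_i(x_i) .
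\end{equation}

\begin{lem}[\cite{AST,Su,VV}]\label{lem:suzuki}
The operators $x_i$ and $y_i$, with $(ij) = \Pi_{ij}\sigma_{ij}$, define an action of $H_d$. It descends to
\[
 \mathsf S_d(M) = (V[x]^{\otimes d} \otimes M)/\g[x](V[x]^{\otimes d} \otimes M) .
\]
\end{lem}

Appendix~\ref{sec:appendix} contains a proof in our normalisation. For a smooth $\widehat\h_\infty$-module $M'$, we denote the corresponding operators on $W[p]^{\otimes d} \otimes M'$ by $p_i$, $z_i$ and $\Omega'$.

\section{Gluing two affine modules}\label{sec:gluing}

\subsection{Definition}
Put $E = V \otimes W \otimes \C[x,p]$. Write $E = E_0 \oplus E_+$, where $E_0 = V \otimes W$ and $E_+$ is spanned by the nonconstant monomials. Let $\mathbb A$ be the Weyl algebra of polynomial differential operators acting on $\Sym(E_0)$. Fix a complex $\mathbb A$-module $\cP$, and set $\widetilde\cP = \cP \otimes \Sym(E_+)$.

Elements of $E$ act on $\widetilde\cP$ by multiplication. For $e$ in a monomial basis of $E$ there are also derivations $\partial_e$, almost all of which kill any given vector. Hence an endomorphism $\phi$ of $E$ acts on $\widetilde\cP$ by $\sum_e \phi(e)\partial_e$. This gives commuting actions of $\g[x]$ and $\h[p]$.

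Let $M$ and $M'$ be smooth modules for $\widehat\g_\infty$ and $\widehat\h_\infty$. Put
\[
 Z = M \otimes \widetilde\cP \otimes M' ,
\]
and let $\cc \colon E \otimes Z \to Z$ be multiplication. We let $x$, $p$, $\partial_x$ and $\partial_p$ act on the first factor of $E \otimes Z$. The operator $\Omega(x)$ acts on this factor and on $M$, and $\Omega'(p)$ on this factor and on $M'$. Define
\[
 \delta_x(e \otimes u) = \sum_{e'}\sum e_{(1)} \otimes e_{(2)}\partial_{e'}u,
 \quad\text{where}\quad
 \sum e_{(1)} \otimes e_{(2)} = \frac{\Pi_{12}(1-\sigma_{12})}{x_1-x_2}(e \otimes e') .
\]
Here $\Pi_{12}$ and $\sigma_{12}$ move only the copies of $V$ and the variable $x$. Define $\delta_p$ likewise from $W$ and $p$, and put
\[
 y = \kappa\partial_x + \delta_x - \Omega(x), \qquad z = \kappa\partial_p + \delta_p - \Omega'(p) .
\]
Note that $z$ commutes with $x$.

\begin{defn}\label{def:gluing}
The \emph{gluing} $\bG(M,M')$ is the quotient of $Z$ by the sum of the subspaces
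\[
 \cc(y-p)(E \otimes Z), \qquad \cc(z-x)(E \otimes Z), \qquad \g[x]Z, \qquad \h[p]Z .
\]
\end{defn}

The definition is symmetric in $(V,x,M)$ and $(W,p,M')$, and functorial in $M$, $M'$ and $\cP$.

Suppose $\cP = \Sym(E_0)$ is the Fock module. Then $\widetilde\cP = \Sym(E)$, and $y$ and $z$ are induced by the Dunkl operators $y_1$ and $z_1$. So we are dividing $M \otimes E^{\otimes d} \otimes M'$ by the currents, by $\mathfrak S_d$, and by the images of all $y_i - p_i$ and $z_i - x_i$. Making $\mathsf S_d(M)$ a right module by the anti-involution, we get
\begin{equation}\label{eq:fock}
 \bG(M,M') = \bigoplus_{d \geq 0}\mathsf S_d(M) \otimes_{H_d} \mathsf S_d(M') \qquad\text{for } \cP = \Sym(E_0) .
\end{equation}

\subsection{Removing smoothness on one side}

\begin{lem}\label{lem:nilpotent}
Let $M' \in \cC_f(W)$. For every $u \in E \otimes Z$, the vector $\cc(f(x)^ku)$ lies in $\cc(z-x)(E \otimes Z)$ for all large $k$.
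\end{lem}

\begin{proof}
Since $z$ commutes with $x$, we have $\cc\circ a(x) \equiv \cc\circ a(z)$ modulo this subspace for every polynomial $a$. So it suffices to show that $f(z)$ is locally nilpotent.

Filter $M' = U(p\h[p]) \otimes N'$ by the total degree in $p$. Filter $E \otimes Z$ by the degree in $p$ on $E \otimes \widetilde\cP$ plus twice the degree in $M'$. The operators $\partial_p$ and $\delta_p$ lower this filtration. The element $\xi p^{-k-1}$ lowers the degree in $M'$ by at least $k$, so the terms of $\Omega'(p)$ with $k \geq 1$ lower the filtration too. Finally, $\xi p^{-1}$ acts on $\gr M'$ through $N'$. Thus $z$ induces $T$ on the associated graded. The claim follows, because $f(T)$ is nilpotent and the degrees are nonnegative.
\end{proof}

The bound on $k$ depends only on the filtration degree of $u$, and the proof does not use the action on $M$. Now write $\Delta a(x,x') = (a(x')-a(x))/(x'-x)$, and expand the kernel in~\eqref{eq:Omega} as
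\begin{equation}\label{eq:kernel}
 \frac{1}{x'-x} = \sum_{k \geq 0}\frac{f(x)^k\,\Delta f(x,x')}{f(x')^{k+1}} .
\end{equation}
By Lemma~\ref{lem:nilpotent}, $\cc\,\Omega(x)u$ becomes a finite sum modulo $\cc(z-x)(E \otimes Z)$. Therefore, for $M' \in \cC_f(W)$, Definition~\ref{def:gluing} makes sense for \emph{every} $\widehat\g_f^{\,\infty}$-module $M$. For smooth $M$ it gives the same space as before.

\subsection{Computation of the gluing}
Let $M' = \Ind_\infty N' \in \cC_f(W)$. Since the entries of $T$ commute, $\g[x]$ acts on $\cP \otimes N'$ by
\begin{equation}\label{eq:action}
 Xa \longmapsto \sum_e \bigl((X \otimes a(T))e\bigr)\partial_e ,
\end{equation}
where $e$ runs over a basis of $E_0$. This action commutes with $\h$, so it descends to
\begin{equation}\label{eq:N}
 N = (\cP \otimes N')/\h(\cP \otimes N') .
\end{equation}
The module $N$ is killed by some $\g \otimes f^kR[x]$. Formula~\eqref{eq:action} is the quantisation of the principal part $Q(x-T)^{-1}P$, with $Q$ and $P$ replaced by multiplication operators and derivations.

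\begin{prop}\label{prop:gluing}
For every $\widehat\g_f^{\,\infty}$-module $M$, the inclusion $M \otimes \cP \otimes N' \subseteq Z$ induces an isomorphism
\[
 \iota \colon (M \otimes N)/\g[x](M \otimes N) \longrightarrow \bG(M,M') .
\]
\end{prop}

\begin{proof}
\emph{The map is well defined.} On the elements of $E \otimes M \otimes \widetilde\cP \otimes N'$ of degree zero in $p$, the operators $\partial_p$ and $\delta_p$ vanish and $z = T$. For such an element $u$ we therefore have
\begin{equation}\label{eq:xT}
 \cc(a(x)u) = \cc(a(T)u) \quad\text{in } \bG(M,M') .
\end{equation}
So the action of $\g[x]$ on $\cP \otimes N' \subseteq \widetilde\cP \otimes M'$ agrees with~\eqref{eq:action} in the quotient.

\emph{It is surjective.} Modulo $\h[p]Z$, every vector lies in $M \otimes \widetilde\cP \otimes N'$. The operator $y$ preserves the total degree in $p$, so the relation $\cc(pu) = \cc(yu)$ reduces that degree to zero. Then~\eqref{eq:xT} reduces the degree in $x$ to zero.

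\emph{It is bijective if $\cP$ is the Fock module and $M$ is smooth.} We have
\[
 \mathsf S_d(M') = \C[p_1,\dots,p_d] \otimes K_d, \qquad K_d = (W^{\otimes d} \otimes N')/\h(W^{\otimes d} \otimes N') .
\]
The subspace $K_d$ is stable under $\mathfrak S_d$ and under the $z_i$, which act as $T$ in the $i$th slot. By the PBW theorem for $H_d$, the module $\mathsf S_d(M')$ is induced from $K_d$. The $d$th summand of~\eqref{eq:fock} is thus $\mathsf S_d(M) \otimes_{\C[x_1,\dots,x_d] \rtimes \mathfrak S_d} K_d$, with $x_i$ acting on $K_d$ as $z_i$. This is the part of the source of $\iota$ coming from $\Sym^d(E_0)$.

\emph{The general case.} Fix $k$ with $f(T)^k = 0$. Then $N'$ is a module over $\Lambda = U(\h) \otimes \Lambda_0$, where $\Lambda_0$ is the quotient of $\Sym(\h p^{-1})$ by the entries of $f(T)^k$. Both sides of $\iota$ are right exact and commute with direct sums in each of $M$, $\cP$ and $N'$. So we may assume that $M$ is free of rank one, that $N' = \Lambda$ and that $\cP = \mathbb A$.

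For these $M$ and $N'$, and any $\cP$, the source of $\iota$ is
\[
 C \otimes_\C \cP, \qquad C = U(\g \otimes \cO_-) \otimes \Lambda_0 .
\]
First let $\cP$ be the Fock module. Map $M$ to the smooth module $M_j$ induced from the trivial representation of $x^{-j}\g[x^{-1}]$. On the sources of $\iota$, this replaces $\cO_-$ by its quotient $x^{-1}R[x^{-1}]/x^{-j}R[x^{-1}]$. The submodule $\cO_- \cap f^{-i}R[x]$ maps split injectively to this quotient once $j > i\deg f$. By the PBW theorem, no nonzero element of the source dies for all $j$. Hence $\iota$ is injective, by the smooth case.

Now let $\cP = \mathbb A$, and suppose $\iota(\sum c_i \otimes D_i) = 0$ with the $c_i \in C$ linearly independent over $\C$. Each $\varphi \in \Sym(E_0)$ defines a module map $\mathbb A \to \Sym(E_0)$, $D \mapsto D\varphi$. By functoriality and the Fock case, $D_i\varphi = 0$ for all $i$ and $\varphi$. The Fock module is faithful, so $D_i = 0$.
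\end{proof}

\section{The quantum Fourier--Laplace transform}\label{sec:duality}

Let $U$ be the enveloping algebra of $\widehat\g_f$, with the central element set to $1$. The rule $(Xa)\cdot u = -u\,(Xa)$ makes $U$ a free $\widehat\g_f^{\,\infty}$-module of rank one. This action commutes with left multiplication.

\begin{defn}
The \emph{Fourier--Laplace transform} of $M' \in \cC_f(W)$, relative to $\cP$, is the $\widehat\g_f$-module
\[
 \cF(M') = \bG(U,M') .
\]
The transform $\cF(M)$ of $M \in \cC_g(V)$ is the $\widehat\h_g$-module defined symmetrically, from the same $\cP$.
\end{defn}

\begin{thm}\label{thm:duality}
Let $M' \in \cC_f(W)$ and $M \in \cC_g(V)$.
\begin{enumerate}
\item The transform is a functor, it commutes with base change in $R$, and
\[
 \cF(\Ind_\infty N') = \Ind_f N ,
\]
with $N$ as in~\eqref{eq:N}.
\item A connection on $M'$ induces a connection on $\cF(M')$. Its curvature is the transform of the curvature of $M'$.
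\item There is an isomorphism
\[
 \langle M,\cF(M')\rangle \simeq \langle M',\cF(M)\rangle ,
\]
natural in $M$ and $M'$. If these are flat families, it identifies the quantum isomonodromy connection of the $\gl(V)$-system $(M,\cF(M'))$ with that of the $\gl(W)$-system $(M',\cF(M))$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The gluing is defined by tensor products and cokernels, using only the module structures. The formula is Proposition~\ref{prop:gluing} for the module $U$.

(2) Differentiation of functions defines a flat connection on $U$. Tensor it with the connection of $M'$ and the trivial connection of $\widetilde\cP$. The result commutes with $\cc$, $x$, $p$ and $z$, and preserves $\g[x]Z$ and $\h[p]Z$.

It remains to consider $\Omega(x)$. The sum of the first $k$ terms of~\eqref{eq:kernel} is $(1-f(x)^k/f(x')^k)/(x'-x)$. Its derivative along any vector field is divisible by $f(x)^{k-1}$, so for large $k$ it contributes nothing, by Lemma~\ref{lem:nilpotent}. Hence the connection descends to $\bG(U,M')$. It satisfies $[\nabla_\nu,Xa] = X\nu(a)$ because this holds on $U$, and the statement on curvatures is clear.

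(3) The functor $\bG(-,M')$ is right exact and commutes with direct sums. Therefore
\[
 \langle M,\cF(M')\rangle \longrightarrow \bG(M,M'), \qquad m \otimes [1 \otimes \varphi \otimes m'] \longmapsto [m \otimes \varphi \otimes m']
\]
is an isomorphism, since it is one for $M = U$. The formula shows that it is natural and horizontal. As $M$ and $M'$ are both smooth, $\bG(M,M')$ is given by the symmetric Definition~\ref{def:gluing}. So it is equally isomorphic to $\langle M',\cF(M)\rangle$.
\end{proof}

\begin{rem}
If $M = \Ind_\infty N''$, both spaces in~(3) are the $\g \times \h$-coinvariants of $N'' \otimes \cP \otimes N'$. That much is elementary. The point of the theorem is that this identification respects all morphisms and connections, although they do not preserve $N'$ or $N''$.
\end{rem}

\section{Every system has a dual}\label{sec:inverse}

Theorem~\ref{thm:duality} takes as input two families at infinity. We now start from a family at the finite poles.

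\subsection{The inverse transform}
Let $f = x^r + c_1x^{r-1} + \dots + c_r$, and let $N$ be a module for $\g \otimes R[x]/(f)$. Take $W = V^* \otimes \C^r$, where $\C^r$ has basis $w_0,\dots,w_{r-1}$, and identify $W_0 = V^* \otimes w_0$ with $V^*$. Let $T \in \End(W)$ act on the second factor by
\[
 Tw_j = w_{j+1} - c_{j+1}w_0, \qquad w_r = 0 .
\]
Then $W \simeq V^* \otimes R[x]/(f)$, with $T$ acting as $x$ and $w_0$ corresponding to $1$. The centraliser $\z \subseteq \h$ of $T$ is isomorphic to $\g \otimes R[x]/(f)$, by $Xa \mapsto -X^ta(T)$. We use this to make $N$ a $\z$-module. Let $p^{-1}\h[p^{-1}]$ act on $N$ by the character
\[
 \chi(\xi p^{-k}) = -\delta_{k,1}\Tr(\xi T) ,
\]
and let $M'(f,N)$ be the $\widehat\h_\infty$-module induced from $\z \oplus p^{-1}\h[p^{-1}]$. It equals $\Ind_\infty N'$ for $N' = U(\h) \otimes_{U(\z)} N$. Its leading term is $T$ on $W \otimes N$, which generates $W \otimes N'$ under $\h$. So it lies in $\cC_f(W)$.

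Let $\one \in V \otimes W_0$ be the canonical element. From now on we choose
\[
 \cP = \Sym(E_0)\,e^{\one} .
\]
The map $\z \to E_0$, $\xi \mapsto \xi\one$, is bijective. Hence $\cP$ is a free $U(\z)$-module on $e^\one$, and the module~\eqref{eq:N} is $e^\one \otimes N$. Since $(X \otimes a(T))\one = (1 \otimes X^ta(T))\one$, the action~\eqref{eq:action} on it is the given action on $N$. By Theorem~\ref{thm:duality},
\[
 \cF\bigl(M'(f,N)\bigr) = \Ind_f N .
\]

Assume now that
\begin{equation}\label{eq:f}
 f = \prod_i s_i^{r_i}, \qquad s_i = x - t_i, \quad r_i \geq 2, \quad t_i - t_k \in R^\times \ (i \neq k) .
\end{equation}
For $0 \leq j < r_i$, let $a_{ij}$ be the polynomial of degree less than $r$ which is congruent to $s_i^j$ modulo $s_i^{r_i}$, and to $0$ modulo $s_k^{r_k}$ for $k \neq i$. The \emph{leading coefficient} at $t_i$ is
\[
 A_i = E_{\beta\alpha}^t \otimes E_{\alpha\beta}\,a_{i,r_i-1} \in \End(V^* \otimes N) .
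\]
Since $r_i \geq 2$, the entries of all the $A_i$ commute. We call $N$ \emph{nondegenerate} if $f$ is as in~\eqref{eq:f} and each $\det A_i$ is invertible on $N$. The $A_i$ need not be regular or semisimple.

\begin{thm}\label{thm:ff}
Let $N$ be nondegenerate. Let $f^\circ$ be a monic polynomial of degree $r$ dividing a power of $f$, and let $N^\circ$ be any module for $\g \otimes R[x]/(f^\circ)$. Then
\[
 \cF \colon \Hom\bigl(M'(f^\circ,N^\circ),M'(f,N)\bigr) \longrightarrow \Hom(\Ind_f N^\circ,\Ind_f N)
\]
is bijective.
\end{thm}

This is proved in \S\,\ref{sec:proof}. The freedom in $f^\circ$ is what allows the poles to move.

\begin{corol}\label{cor:connections}
If $N$ is nondegenerate, $\cF$ is a bijection from the flat connections on $M'(f,N)$ to the flat connections on $\Ind_f N$.
\end{corol}

\begin{proof}
Let $\nu$ be a vector field, and let $R[\epsilon]$ be the dual numbers. We extend scalars in two ways: along $a \mapsto a + \epsilon\nu(a)$, and along the inclusion. An operator $\nabla_\nu$ on either of our modules is the same as a morphism from the first extension to the second which is the identity modulo $\epsilon$, namely $m \mapsto m + \epsilon\nabla_\nu m$.

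The polynomial $f^\circ = f + \epsilon\nu(f)$ divides $f^2$. By Theorem~\ref{thm:ff} over $R[\epsilon]$ and over $R$, each $\nabla_\nu$ on $\Ind_f N$ is therefore the transform of a unique $\nabla'_\nu$. By uniqueness, $\nabla'_\nu$ is $R$-linear in $\nu$. The curvature of $\nabla'$ is an endomorphism whose transform is the curvature of $\nabla$. So one vanishes if and only if the other does.
\end{proof}

\subsection{Removing the nondegeneracy}

\begin{thm}\label{thm:all}
Let $\kappa \neq 0$, and let $(M,L)$ be a quantum isomonodromy system for $\gl(V)$ whose finite poles $t_i \in R$ are everywhere distinct. Then its connection is isomorphic to that of a system $(M',L')$ for some $\gl(W)$, where $L'$ is placed at the spectrum of the leading term $S$ of $M$.

If $S = 0$, and in particular if infinity is not a pole of the given system, the dual system has only a simple pole at $0$ and a double pole at $\infty$.
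\end{thm}

\begin{proof}
Write $L = \Ind_f N$, where $N$ is killed by $\g \otimes \prod_i s_i^{k_i}R[x]$ and $k_i \geq 1$. Put $q = \sum_i s_i^{-k_i}$. Twist the actions on $L$ and $M$ by adding to $Xa$ the scalars
\[
 \Tr(X)\Res_f(a\,dq) \qquad\text{and}\qquad \Tr(X)\Res_\infty(a\,dq) .
\]
On both modules replace $\nabla_\nu$ by $\nabla_\nu - \kappa^{-1}\Id\,\nu(q)$. Since $(\Id,X)_\kappa = \kappa\Tr X$, these are connections on the twisted modules $L^q$ and $M^q$. They are flat, because the functions $\nu(q)$ vanish at infinity and so the operators $\Id\,\nu(q)$ commute.

The diagonal action on $M \otimes L$ is unchanged. The connection changes by the diagonal action of an element of $\g \otimes \cO$. Hence $\langle M^q,L^q\rangle = \langle M,L\rangle$ as flat connections.

The twist is trivial on $\g[x^{-1}]$, so $M^q$ has Poincar\'e rank one and the same leading term as $M$. The module $L^q$ is induced from a module with $r_i = k_i + 1$ and $A_i = -k_i\Id$, which is nondegenerate. By Corollary~\ref{cor:connections}, $L^q = \cF(M')$ for a flat family $M'$. Now apply Theorem~\ref{thm:duality} with $L' = \cF(M^q)$. If $S = 0$, formula~\eqref{eq:action} shows that $L'$ is induced from a module killed by $p\h[p]$.
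\end{proof}

\section{Proof of full faithfulness}\label{sec:proof}

Write $M' = M'(f,N)$ and $L = \cF(M') = \Ind_f N$, with $N$ nondegenerate. Consider
\[
 \Theta \colon M' \longrightarrow L, \qquad \Theta(m) = [1 \otimes e^\one \otimes m] .
\]
It is the identity on $N$. We need two subalgebras of $\h$:
\[
 \m = \{\xi \mid \xi W_0 = 0\}, \qquad \widetilde\m = \{\xi \mid \xi W \subseteq W_-\}, \qquad\text{where } W_- = \bigoplus_{j < r-1}V^* \otimes w_j .
\]
An element of $\z$ is determined freely by its restriction to $W_0$, and also by its composite with $W \to W/W_-$. So both subalgebras are complements of $\z$ in $\h$. Since $\m[p]$ kills $e^\one$, the map $\Theta$ factors through
\[
 \overline M{}' = M'/\m[p]M' .
\]

\subsection{Gauge fixing}
Filter $M'$ by giving $\xi p^k$ degree $k+1$ for $k \geq 0$, and $N$ degree $0$. By the PBW theorem,
\[
 \gr M' = \Sym(\h[p]/\z) \otimes N, \qquad \gr\overline M{}' = \Sym(p\z[p]) \otimes N .
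\]
For $\mathfrak s \in \{\m,\widetilde\m\}$, let $M'^{\,\mathfrak s}$ be the set of vectors on which $p^{-1}\mathfrak s[p^{-1}]$ acts by $\chi$.

\begin{lem}\label{lem:DS}
The operator $\eta p^{-k} - \chi(\eta p^{-k})$ lowers the degree by at least $k$, for $\eta \in \h$ and $k \geq 1$. The projection $M'^{\,\mathfrak s} \to \overline M{}'$ is an isomorphism of filtered modules.
\end{lem}

\begin{proof}
Sending $\xi p^k$ to $-\Tr(\xi J_{k+1})$ identifies $\Sym(\h[p]/\z)$ with the ring of functions on
\[
 \mathcal X = \Bigl\{T + \sum_{k \geq 1}J_kp^{-k} \Bigm| \Tr(J_1\z) = 0\Bigr\} .
\]
Commute $\eta p^{-k} - \chi(\eta p^{-k})$ through a PBW monomial. This proves the first claim. It also shows that the induced operator on $\gr M'$ is the vector field of conjugation by $\eta p^{-k}$ on $\mathcal X$, the central terms being of lower degree.

Let $\mathcal Y \subseteq \mathcal X$ be the zero set of $\m[p]$, and let $\mathcal S = 1 + p^{-1}\mathfrak s[[p^{-1}]]$. The pairing $\Tr([\eta,T]\xi)$ on $\h/\z$ is perfect, since it is so over every residue field of $R$. Hence it is perfect between $\mathfrak s$ and $\m$. Solving order by order in $p^{-1}$ then shows that conjugation $\mathcal S \times \mathcal Y \to \mathcal X$ is an isomorphism. Thus
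\[
 \gr M' \simeq R[\mathcal S] \otimes R[\mathcal Y] \otimes N .
\]
The invariants of the Lie algebra of $\mathcal S$ restrict isomorphically onto $R[\mathcal Y] \otimes N = \gr\overline M{}'$. Its first cohomology vanishes, by the Poincar\'e lemma on the affine space $\mathcal S$.

It remains to lift a homogeneous invariant to $M'^{\,\mathfrak s}$. Choose any lift. Its failure to be invariant is a cocycle of lower degree, whose symbol is a coboundary. Correct the lift accordingly and repeat. The process ends, because the degrees are nonnegative.
\end{proof}

\subsection{Formul\ae{} for the transform}
The current of $L$ at $t_i$ is the series
\[
 J_i = \sum_{k \in \mathbb Z}\bigl(E^t_{\beta\alpha} \otimes E_{\alpha\beta}s_i^k\bigr)\,s_i^{-k-1} ,
\]
whose coefficients act on $V^* \otimes L$ through the affine algebra at $t_i$. For $\phi \in V^* \otimes L \otimes \cO$, let $\bD\phi \in V^* \otimes L \otimes \cO_-$ be the sum over $i$ of the principal parts of $((n-\kappa)\partial_x + J_i)\phi$ at $t_i$.

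By Lemma~\ref{lem:nilpotent}, there are maps $\mu_b \colon W \otimes M' \to V^* \otimes L \otimes \cO_-$, for $b \geq 0$, such that
\[
 \Res_f\,a\,\langle\mu_b(w \otimes m),v\rangle\,dx = \bigl[1 \otimes (v \otimes w\,a\,p^b)\,e^\one \otimes m\bigr]
\]
for $a \in R[x]$ and $v \in V$. Write $-\Omega'(p) = \sum_{k \geq 0}T_kp^k$, with $T_k \in \End(W \otimes M')$. Let $v_\alpha$ and $v_\alpha^*$ be dual bases of $V$ and $V^* = W_0$.

\begin{lem}\label{lem:formulae}
For $v^* \in W_0$, $m \in M'$, $\psi \in W \otimes M'$ and $\xi \in \h$, we have
\begin{align}
 \mu_0(v^* \otimes m) &= \bD(v^* \otimes \Theta m), \label{eq:a}\\
 \mu_{b+1}(\psi) &= \bD\mu_b(\psi), \label{eq:b}\\
 \pi\bigl(x\mu_0(\psi)\bigr) &= \textstyle\sum_k\mu_k(T_k\psi), \label{eq:c}\\
 \Theta(\xi p^b\,m) &= -\Res_f\langle\mu_b(\xi v_\alpha^* \otimes m),v_\alpha\rangle\,dx . \label{eq:d}
\end{align}
\end{lem}

\begin{proof}
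These are the four relations of Definition~\ref{def:gluing}. Recall that $Xa$ sends $1 \in U$ to $-Xa$.

For $X = v \otimes v^*$ we have $Xa\cdot e^\one = (v \otimes v^*a)e^\one$. So the relation $\g[x]Z = 0$ gives $[1 \otimes (v \otimes v^*a)e^\one \otimes m] = (Xa)\Theta m$, which is~\eqref{eq:a}. The relation $\h[p]Z = 0$ gives~\eqref{eq:d} in the same way. The relation $\cc(z-x) = 0$ gives~\eqref{eq:c}, as $\partial_p$ and $\delta_p$ vanish in degree zero in $p$.

For~\eqref{eq:b}, abbreviate $[va] = [1 \otimes (v \otimes w\,a\,p^b)e^\one \otimes m]$ and write $\Delta a(x,x') = \sum a_1(x)a_2(x')$. We use $\cc\,p = \cc\,y$ and evaluate the three terms of $y$. The derivative contributes $\kappa[va']$. Next,
\[
 \delta_x(va \otimes e^\one) = \sum E_{\beta\alpha}v\,a_1 \otimes (E_{\alpha\beta}a_2)\cdot e^\one .
\]
By the relation $\g[x]Z = 0$ and the identity $E_{\alpha\beta}E_{\beta\alpha} = n\Id$, this contributes
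\[
 \sum(E_{\alpha\beta}a_2)\,[E_{\beta\alpha}v\,a_1] - n[va'] .
\]
Finally, $-\Omega(x)$ contributes an expression like the first sum, with $\Delta a(x,x')$ replaced by $a(x)/(x'-x)$.

The two kernels add up to $a(x')/(x'-x)$. For $\phi \in \cO_-$ we have $\Res_f\phi(x)\,dx/(x'-x) = \phi(x')$. So the two sums together give the total residue of $a\langle J\mu_b,v\rangle\,dx$. Integrating $(\kappa-n)[va']$ by parts gives the derivative term of $\bD$.
\end{proof}

\subsection{Symbols}
Filter $L$ by giving $N$ degree $0$ and setting
\[
 \deg(Xs_i^k) = 1 - \frac{k+1}{r_i} .
\]
The degrees occurring in $L$ form a discrete set of nonnegative numbers. Since $r_i \geq 2$, commutators, including their central terms, have degree strictly less than the sum of the degrees. Hence $\gr L$ is the tensor product of $N$ with the polynomial ring on the $Xs_i^k$ with $k < 0$.

The element $Xs_i^k$ raises degrees by at most $\deg(Xs_i^k)$. Its symbol is multiplication if $k < 0$, the action on $N$ if $k = r_i - 1$, and zero otherwise. Thus the symbol of $J_i$ is
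\[
 \overline J_i = A_is_i^{-r_i} + \sum_{h \geq 0}\Gamma_{i,h}\,s_i^h ,
\]
where the entries of the $\Gamma_{i,h}$ are the polynomial variables, of degree $1 + h/r_i$.

For $\phi \in V^* \otimes L \otimes \cO_-$, let $d_i(\phi)$ be the least $d$ such that the coefficient of $s_i^{-k}$ has degree at most $d - k/r_i$ for all $k \geq 1$. The principal part at $t_k$, when expanded at $t_i \ne t_k$, has coefficients of degree at most $d_k(\phi) - 1/r_k$. Also $\partial_x$ raises $d_i$ by $1/r_i < 1$. Therefore
\begin{equation}\label{eq:degree}
 d_i(\bD\phi) \leq 1 + \max\Bigl\{d_i(\phi),\ \max_{k \neq i}\bigl(d_k(\phi) - 1/r_k\bigr)\Bigr\} .
\end{equation}
If $d_k(\phi) \leq d$ for all $k$, the symbol of $\bD\phi$ at $t_i$ in degree $d+1$ is $\pi(\overline J_i\overline\phi_i)$, where $\overline\phi_i$ is the symbol of $\phi$ at $t_i$ in degree $d$. The same conclusion holds for a constant $\phi \in V^* \otimes L$ of degree at most $d$.

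Finally, the map $\phi \mapsto \pi(a_{ij}\phi)$ lowers $d_i$ by $j/r_i$, with symbol $\pi\circ s_i^j$. It lowers every other $d_k$ by at least $1$.

\begin{prop}\label{prop:bijective}
The map $\Theta \colon \overline M{}' \to L$ is bijective.
\end{prop}

\begin{proof}
Let $m \in M'^{\,\widetilde\m}$. For $w \in W_-$ we have $T_k(w \otimes m) = \delta_{k,0}\,Tw \otimes m$, since only elements of $\widetilde\m$ act on $m$ in this expression. Moreover $T^jW_0 \subseteq W_-$ for $j < r-1$. By~\eqref{eq:a} and~\eqref{eq:c},
\[
 \mu_0(a(T)v^* \otimes m) = \pi\bigl(a\,\bD(v^* \otimes \Theta m)\bigr) \qquad\text{if } \deg a < r .
\]
Take $\xi = X^ta_{ij}(T) \in \z$ and $b \geq 1$. By~\eqref{eq:b} and~\eqref{eq:d}, we get $\Theta(\xi p^bm) = O_{\xi,b}\,\Theta m$, where
\[
 O_{\xi,b}\,\ell = -\Res_f\bigl\langle\bD^b\pi\bigl(a_{ij}\bD(X^tv_\alpha^* \otimes \ell)\bigr),v_\alpha\bigr\rangle\,dx .
\]

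Define an operator $\omega_{\xi,b}$ on $\overline M{}'$ as follows: lift a class to $M'^{\,\widetilde\m}$, apply $\xi p^b$, and project. By Lemma~\ref{lem:DS}, its symbol is multiplication by $\xi p^b$. Let $X$ run over a basis of $\g$. Then the ordered monomials in the $\omega_{\xi,b}$, applied to $N$, give an isomorphism $\Sym(p\z[p]) \otimes N \to \overline M{}'$. We have $\Theta\omega_{\xi,b} = O_{\xi,b}\Theta$. So it suffices to prove that the ordered monomials in the $O_{\xi,b}$ give an isomorphism $\Sym(p\z[p]) \otimes N \to L$.

Let $\ell$ have degree $d$, and put $d' = d + 1 - j/r_i$. The function to which $\bD^b$ is applied has $d_i \leq d'$, and $d_k \leq d \leq d' - 1/r_i$ for $k \neq i$. By~\eqref{eq:degree}, each application of $\bD$ raises both bounds by $1$. So the residue at $t_i$ has degree at most $d' + b - 1/r_i$, and the other residues have smaller degree. Put
\[
 h = br_i - j - 1 .
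\]
Then $O_{\xi,b}$ raises degrees by at most $1 + h/r_i$, and its symbol is
\[
 -\Res\Tr\bigl((\pi\overline J_i)^b(A_is_i^{\,j-r_i})X^t\bigr)\,ds_i .
\]

This is a homogeneous polynomial of degree $1 + h/r_i$ in the $\Gamma_{i,h'}$. Its nonlinear terms involve only $h' < h$. A linear term involves $\Gamma_{i,h}s_i^h$. This factor survives the projection $\pi$ only when it comes from the last of the $b$ factors $\overline J_i$, because before that the pole has order at most $h$. So the linear part is $-\Tr(\Gamma_{i,h}A_i^bX^t)$.

The map $(j,b) \mapsto h$ is a bijection onto the nonnegative integers, and $A_i$ is invertible. Hence the symbols are obtained from the entries of the $\Gamma_{i,h}$ by an invertible triangular change of variables, over the commutative ring generated by the entries of the $A_i^{\pm1}$. This ring acts on $N$. So our map is bijective on the associated graded, and therefore bijective.
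\end{proof}

\subsection{Generating vectors}
Let $T^\circ$, $\z^\circ$ and $\chi^\circ$ be attached to $f^\circ$, as in \S\,\ref{sec:inverse}. The image of $T^\circ - T$ lies in $W_0$, so $\chi^\circ = \chi$ on $p^{-1}\m[p^{-1}]$.

\begin{prop}\label{prop:level}
The map $\Theta$ restricts to a bijection from the vectors on which $p^{-1}\h[p^{-1}]$ acts by $\chi^\circ$ to the vectors killed by $\g \otimes f^\circ R[x]$. It intertwines the actions of $\z^\circ \simeq \g \otimes R[x]/(f^\circ)$.
\end{prop}

\begin{proof}
If $p^{-1}\h[p^{-1}]$ acts on $m$ by $\chi^\circ$, then \eqref{eq:a}, \eqref{eq:c} and~\eqref{eq:d} give
\[
 (Xa)\,\Theta m = -\Theta\bigl(X^ta(T^\circ)m\bigr) .
\]
So the restriction is defined and equivariant. By Lemma~\ref{lem:DS} and Proposition~\ref{prop:bijective}, the map $\Theta \colon M'^{\,\m} \to L$ is bijective. It remains to take $m \in M'^{\,\m}$ with $\Theta m$ killed by $\g \otimes f^\circ R[x]$, and to prove that
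\[
 K = \{(\eta - \chi^\circ(\eta))m \mid \eta \in p^{-1}\h[p^{-1}]\}
\]
is zero.

Put $\tau_k(w) = T_k(w \otimes m) - \delta_{k,0}\,T^\circ w \otimes m$. The components of these vectors in $M'$ span $K$. As $m \in M'^{\,\m}$, we have $\tau_k(w) \in W_0 \otimes M'$. Hence \eqref{eq:a}--\eqref{eq:c} give
\[
 \pi\bigl(x\mu_0(w \otimes m)\bigr) - \mu_0(T^\circ w \otimes m) = \sum_k\bD^{k+1}\Theta\tau_k(w) .
\]
Write $\Delta f^\circ(x,x') = \sum_{j<r}f_j(x)x'^{\,j}$. The $f_j$ form a basis of the polynomials of degree less than $r$. Apply the last identity to $w = (T^\circ)^jv^*$, multiply by $f_j$, and sum over $j$. Since $f^\circ(T^\circ) = 0$, we obtain
\[
 \pi\bigl(f^\circ\mu_0(v^* \otimes m)\bigr) = \sum_{k,j}\pi\Bigl(f_j\,\bD^{k+1}\Theta\tau_k\bigl((T^\circ)^jv^*\bigr)\Bigr) .
\]
The left-hand side vanishes, by~\eqref{eq:a} and the assumption on $\Theta m$. Changing from the basis $f_j$ to the basis $a_{ij}$, we get a finite relation
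\[
 \sum_{k,i,j}\pi\bigl(a_{ij}\bD^{k+1}\phi_{kij}\bigr) = 0, \qquad \phi_{kij} \in V^* \otimes L .
\]

We claim that all the $\phi_{kij}$ vanish. If not, let $d$ be the maximum of $\deg\phi_{kij} + k + 1 - j/r_i$, and fix an index $i$ for which it is attained. Take the symbol of the relation at $t_i$ in degree $d$. The terms with another index $i$ do not contribute, so
\[
 \sum_{k,j}\pi\bigl(s_i^j(\pi\overline J_i)^{k+1}\overline\phi_{kij}\bigr) = 0 ,
\]
where the sum is over the pairs attaining $d$. The term $(k,j)$ has a pole of order exactly $(k+1)r_i - j$, with leading coefficient $A_i^{k+1}\overline\phi_{kij} \neq 0$. These orders are distinct, which is a contradiction.

The vectors $(T^\circ)^jv^*$ span $W$, so the claim shows that $\Theta(K) = 0$. For $\eta \in p^{-1}\m[p^{-1}]$ and $\eta' \in p^{-1}\h[p^{-1}]$ we have
\[
 (\eta - \chi(\eta))(\eta' - \chi^\circ(\eta'))m = [\eta,\eta']m \in K .
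\]
Thus $K$ is stable under the operators $\eta - \chi(\eta)$, which lower degrees by Lemma~\ref{lem:DS}. If $K \neq 0$, a nonzero element of $K$ of least degree lies in $M'^{\,\m}$. But $\Theta$ is injective on $M'^{\,\m}$. Hence $K = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
By Frobenius reciprocity, the two spaces of morphisms consist of the equivariant maps from $N^\circ$ to the two spaces of Proposition~\ref{prop:level}. For a morphism $\varphi$ we have $\cF(\varphi)\circ\Theta = \Theta\circ\varphi$. So $\cF$ is composition with the bijection of that proposition.
\end{proof}

\section{The KZ and Casimir connections}\label{sec:KZ}

We illustrate Theorem~\ref{thm:duality} when $T$ is semisimple. This is the setting of the complete bipartite graphs of~\cite{R1}. Let $\kappa \neq 0$, and let $\cP$ be arbitrary again.

Write $W = \bigoplus_iW_i$ with $\dim W_i = l_i$, and let $T = \sum_it_i\Id_i$, where the $t_i$ are the coordinates on a configuration space. Take a complex module $N_0$ for $\bigoplus_i\gl(W_i)$, let $p^{-1}\h[p^{-1}]$ act on it by $\chi$, and let $M'$ be the induced family. Put
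\[
 C_{ij} = \tfrac12\bigl(E_{\alpha\beta}E_{\beta\alpha} + E_{\beta\alpha}E_{\alpha\beta}\bigr) ,
\]
with $\alpha$ running over a basis of $W_i$ and $\beta$ over a basis of $W_j$. For $u \in N_0$ set
\[
 \kappa\nabla_iu = -(\Id_ip)\,u + \sum_{j \neq i}\frac{C_{ij}u}{t_i-t_j} .
\]
This vector is killed by $p^{-2}\h[p^{-1}]$, and commuting $\xi p^{-1}$ through it gives
\[
 \bigl(\xi p^{-1} - \chi(\xi p^{-1})\bigr)\nabla_iu = -\Tr(\xi\Id_i)\,u .
\]
So the formula extends to a connection on $M'$. It is Fedorov's flat family~\cite{Fe}, written for $\gl(W)$ and with multiplicities allowed. On coinvariants with tame modules at finite points it induces the dynamical connection of~\cite{FMTV}.

Now transform it. Let $\rho_i$ be the action of $\g$ on $\cP$ through $V \otimes W_i$. By~\eqref{eq:action}, the module $\cF(M')$ has simple poles at the $t_i$, with residues $\rho_i$. The relations of Definition~\ref{def:gluing} give, for $\varphi \in \cP$,
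\[
 [1 \otimes \varphi \otimes (\Id_ip)u] = -\Bigl(\frac{E_{\alpha\beta}}{x-t_i}\Bigr)[1 \otimes \rho_i(E_{\beta\alpha})\varphi \otimes u] .
\]
In the Weyl algebra one has the Howe identity
\[
 C_{ij} = \rho_i(E_{\alpha\beta})\rho_j(E_{\beta\alpha}) + \tfrac12\bigl(l_j\rho_i(\Id) + l_i\rho_j(\Id)\bigr) .
\]
Its first term cancels the action of $E_{\alpha\beta}/(x-t_i)$ at the point $t_j$. What remains is
\[
 \cF(\nabla)_i = \partial_{t_i} + L_{-1}^{(i)} + \frac{1}{2\kappa}\sum_{j \neq i}\frac{l_j\rho_i(\Id) + l_i\rho_j(\Id)}{t_i-t_j} .
\]
Up to the last, abelian, term this is the Sugawara connection, which induces KZ. So in this case Theorem~\ref{thm:duality} is the duality of~\cite{TL,TV}.

\section*{Conclusion/Outlook}

The duality between the KZ and Casimir connections comes from a functor on affine modules, and for this reason it holds for poles of any order, along all regular and irregular times. The functor is a quantum counterpart of the local Fourier transform from infinity to a finite point~\cite{BE}. It also produces flat families. For instance, Corollary~\ref{cor:connections} turns Fedorov's families, on the locus where the leading coefficient is invertible, into flat families at a double pole whose leading term has Jordan blocks.

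Two things are not done here. First, a pole of order greater than two at infinity must be moved to a finite point before transforming: we have not quantised the local transform from infinity to infinity. Secondly, the twist used in Theorem~\ref{thm:all} increases the rank of the dual system. Theorem~\ref{thm:duality} has no such defect, but we have proved its converse only for invertible leading coefficients. A converse for the realisation of minimal rank would be the main step towards a quantum version of the Katz--Arinkin algorithm.

\appendix

\section{Coordinate computations}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:suzuki}]
Write $\Omega_i = \Omega_i(x_i)$ and $D_i = y_i + \Omega_i$. The $D_i$ are the Dunkl operators of the standard $H_d$-module induced from $V^{\otimes d}$, so they satisfy the defining relations~\cite{EG}. The $\Omega_i$ commute with the $x_j$ and are permuted by $\mathfrak S_d$. Thus only $[y_i,y_j] = 0$ needs checking.

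The cocycle vanishes on functions which vanish at infinity. Partial fractions then give
\[
 [\Omega_i,\Omega_j] = \frac{[\Pi_{ij},\Omega_i + \Omega_j]}{x_i-x_j} .
\]
The only term of $D_i$ which does not commute with $\Omega_j$ is $(x_i-x_j)^{-1}(\Pi_{ij} - (ij))$, and $D_j$ contains its negative. Since $(ij)$ commutes with $\Omega_i + \Omega_j$, the sum $[D_i,\Omega_j] + [\Omega_i,D_j]$ equals the same expression. Hence $[y_i,y_j] = 0$.

Let $\rho$ be the diagonal action of $\g[x]$, which commutes with the $x_i$ and with $\mathfrak S_d$. The three terms of~\eqref{eq:dunkl} contribute to $[y_i,\rho(Xa)]$, respectively,
\begin{gather*}
 \kappa X^{(i)}a'(x_i), \qquad -\sum_{j \neq i}E_{\beta\alpha}^{(i)}[E_{\alpha\beta},X]^{(j)}\Delta a(x_i,x_j), \\
 -E_{\beta\alpha}^{(i)} \otimes [E_{\alpha\beta},X]\Delta a(x_i,x') - \bigl((\kappa-n)X + \Tr X\bigr)^{(i)}a'(x_i) .
\end{gather*}
The coefficients of $a'(x_i)$ add up to $nX - \Tr X = -[E_{\alpha\beta},X]E_{\beta\alpha}$, acting in the $i$th slot. This supplies the missing term $j = i$. Writing $\Delta a(x,x') = \sum a_1(x)a_2(x')$, we get
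\[
 [y_i,\rho(Xa)] = -\sum\rho\bigl([E_{\alpha\beta},X]a_2\bigr)E_{\beta\alpha}^{(i)}a_1(x_i) .
\]
So $y_i$ preserves the image of $\g[x]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} T.~Arakawa, T.~Suzuki and A.~Tsuchiya, \emph{Degenerate double affine Hecke algebra and conformal field theory}, Progr. Math. \textbf{160} (1998), 1--34.

\bibitem{BE} S.~Bloch and H.~Esnault, \emph{Local Fourier transforms and rigidity for $\mathcal D$-modules}, Asian J. Math. \textbf{8} (2004), 587--605.

\bibitem{Bo} P.~Boalch, \emph{Simply-laced isomonodromy systems}, Publ. Math. IH\'ES \textbf{116} (2012), 1--68.

\bibitem{CFRW} D.~Calaque, G.~Felder, G.~Rembado and R.~Wentworth, \emph{Wild orbits and generalised singularity modules: stratifications and quantisation}, arXiv:2402.03278.

\bibitem{DS} V.~Drinfeld and V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

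\bibitem{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

\bibitem{Fe} R.~Fedorov, \emph{Irregular Wakimoto modules and the Casimir connection}, Selecta Math. \textbf{16} (2010), 241--266.

\bibitem{FMTV} G.~Felder, Y.~Markov, V.~Tarasov and A.~Varchenko, \emph{Differential equations compatible with KZ equations}, Math. Phys. Anal. Geom. \textbf{3} (2000), 139--177.

\bibitem{FR} G.~Felder and G.~Rembado, \emph{Singular modules for affine Lie algebras, and applications to irregular WZNW conformal blocks}, Selecta Math. \textbf{29} (2023).

\bibitem{GMR} I.~Gaiur, M.~Mazzocco and V.~Rubtsov, \emph{Isomonodromic deformations: confluence, reduction and quantisation}, Comm. Math. Phys. \textbf{400} (2023), 1385--1461.

\bibitem{Gu} N.~Guay, \emph{Affine Yangians and deformed double current algebras in type A}, Adv. Math. \textbf{211} (2007), 436--484.

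\bibitem{Ha} J.~Harnad, \emph{Dual isomonodromic deformations and moment maps to loop algebras}, Comm. Math. Phys. \textbf{166} (1994), 337--365.

\bibitem{IM} \emph{Irregular modules, quantum isomonodromy, and the irregular KZ--BPZ correspondence}, preprint, arXiv:2612.06809.

\bibitem{Ko} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem{MTL} J.~Millson and V.~Toledano Laredo, \emph{Casimir operators and monodromy representations of generalised braid groups}, Transform. Groups \textbf{10} (2005), 217--254.

\bibitem{MTV} E.~Mukhin, V.~Tarasov and A.~Varchenko, \emph{A generalization of the Capelli identity}, Progr. Math. \textbf{270} (2009), 383--398.

\bibitem{NS} H.~Nagoya and J.~Sun, \emph{Confluent KZ equations for $\mathfrak{sl}_N$ with Poincar\'e rank 2 at infinity}, J. Phys. A \textbf{44} (2011), 285205.

\bibitem{NY} H.~Nagoya and Y.~Yamada, \emph{Symmetries of quantum Lax equations for the Painlev\'e equations}, Ann. Henri Poincar\'e \textbf{15} (2014), 313--344.

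\bibitem{R1} G.~Rembado, \emph{Simply-laced quantum connections generalising KZ}, Comm. Math. Phys. \textbf{368} (2019), 1--54.

\bibitem{R2} G.~Rembado, \emph{Symmetries of the simply-laced quantum connections and quantisation of quiver varieties}, SIGMA \textbf{16} (2020), 103.

\bibitem{Re} N.~Reshetikhin, \emph{The Knizhnik--Zamolodchikov system as a deformation of the isomonodromy problem}, Lett. Math. Phys. \textbf{26} (1992), 167--177.

\bibitem{Su} T.~Suzuki, \emph{Double affine Hecke algebras, conformal coinvariants and Kostka polynomials}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 383--386.

\bibitem{TV} V.~Tarasov and A.~Varchenko, \emph{Duality for Knizhnik--Zamolodchikov and dynamical equations}, Acta Appl. Math. \textbf{73} (2002), 141--154.

\bibitem{TL} V.~Toledano Laredo, \emph{A Kohno--Drinfeld theorem for quantum Weyl groups}, Duke Math. J. \textbf{112} (2002), 421--451.

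\bibitem{TUY} A.~Tsuchiya, K.~Ueno and Y.~Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. \textbf{19} (1989), 459--566.

\bibitem{VV} M.~Varagnolo and E.~Vasserot, \emph{Cyclotomic double affine Hecke algebras and affine parabolic category $\mathcal O$}, Adv. Math. \textbf{225} (2010), 1523--1588.

\bibitem{VY} B.~Vicedo and C.~Young, \emph{$(\gl_M,\gl_N)$-dualities in Gaudin models with irregular singularities}, SIGMA \textbf{14} (2018), 040.

\bibitem{Wo} N.~Woodhouse, \emph{Duality for the general isomonodromy problem}, J. Geom. Phys. \textbf{57} (2007), 1147--1170.

\bibitem{Ya} D.~Yamakawa, \emph{Fourier--Laplace transform and isomonodromic deformations}, Funkcial. Ekvac. \textbf{59} (2016), 315--349.

\end{thebibliography}

\end{document}
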